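\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[subsection]{Examples}
\newtheorem{remarks}[subsection]{Remarks}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Conjugacy in arbitrary signature]{On conjugacy of Cartan subalgebras
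for extended root systems of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cartan subalgebras are known to be conjugate in symmetrizable Kac-Moody
algebras and in extended affine Lie algebras. The first proof needs a basis of
simple roots, and the second needs a semidefinite form on the root lattice.
Saito's generalized root systems, such as the vanishing cycles of a surface
singularity, usually have neither.

We prove conjugacy, with no condition on the signature, for the Lie algebra of
every simply laced generalized root system whose radical is nonzero and acts by
translations. The same proof applies to Borcherds' algebras of physical states
on these lattices. The lattice, the roots and their multiplicities are
therefore invariants of the Lie algebra. In particular, the Lie algebra of an
isolated surface singularity in $\C^3$ whose link is not a rational homology
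sphere determines the Milnor lattice.
\end{abstract}

\maketitle

\section*{Introduction}

Up to automorphism, a split semisimple Lie algebra has only one split Cartan
subalgebra \cite[VIII, \S3.3]{Bou}. It is this theorem of Chevalley that makes
the root system an invariant of the algebra. In what follows, a \emph{Cartan
subalgebra} of a Lie algebra is a finite-dimensional subalgebra which is
$\ad$-diagonalizable and equal to its own centralizer.

There are two main extensions to infinite dimensions. Peterson and Kac
\cite{PK} treated symmetrizable Kac-Moody algebras, using highest weight
modules and hence a basis of simple roots. Chernousov, Neher, Pianzola and
Yahorau \cite{CNPY}, building on \cite{CGP}, treated the extended affine Lie
algebras (EALAs) of fgc type, and the remaining EALAs were settled in
\cite{CNP1,CNP2}. For an EALA the form on the root lattice is positive
semidefinite. Modulo the radical the root system is finite, so the theory of
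reductive groups and of matrix algebras applies.

Extended affine root systems were introduced by Saito \cite{Sa} as the
semidefinite case of a \emph{generalized root system}, whose form may have any
signature. The motivating examples are the sets of vanishing cycles of surface
singularities, and these are rarely semidefinite. For $x^4+y^4+z^4$ the form
has, after a change of sign, $19$ positive directions, $2$ negative ones and a
radical of rank $6$. The Weyl group maps onto an arithmetic subgroup of
$\mathrm O(19,2)$ \cite{Eb1}. Even modulo the radical, this root system is not
finite and has no basis of simple roots. Neither of the two methods applies.

Such root systems nevertheless have Lie algebras. Let $Q$ be an even lattice
and $V$ its vertex algebra. Borcherds \cite{Bo} observed that $V/DV$ is a Lie
algebra. To a simply laced generalized root system $R$ spanning $Q$, Saito and
Yoshii \cite{SY} attach the subalgebra generated by the vectors $e^\al$,
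$\al\in R$, with degree derivations adjoined. An affine root system gives the
affine Kac-Moody algebra, and an elliptic one gives a toroidal algebra. See
\cite{Sl} for a related construction, and \cite{Kl} for Lie algebras of lattices
of general signature.

We work with a class containing these algebras as well as Borcherds' algebras
of physical states, the \emph{Lie algebras of lattice type} defined in
\ref{def:E}. Such an algebra $E$ has a standard Cartan subalgebra $H$. We call
$E$ \emph{extended} if the radical of $Q$ is nonzero and the real roots are
stable under translation by a subgroup of finite index in the radical.

\begin{theorem}[Theorem \ref{main}]
Let $E$ be an extended Lie algebra of lattice type, of any signature. For every
Cartan subalgebra $H'$ of $E$ there is an automorphism of $E$ mapping $H'$ onto
$H$.
\end{theorem}

We do not assume that $H'$ comes from a second lattice, or that its root spaces
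are finite-dimensional. It follows that $E$ determines $Q$ and its roots
(Corollary \ref{cor:roots}). The application to singularities is Corollary
\ref{cor:sing}.

The theorem has two limitations. It concerns simply laced systems, so it does
not contain the results of \cite{CNPY,CNP2}. Also, when the radical is zero we
prove conjugacy only for those $H'$ which act diagonalizably on $V$.

The proof rests on the identity $Y(e^\al,z)^2=0$. We first show, using the
translations, that $H'$ acts diagonalizably on a quotient of $V$. The vertex
algebra then has two gradings, and we expand vectors homogeneous for one of them
as series with respect to the other. The main technical point is that solutions
of $Y(x,z)^2=0$ are rigid: such a series is conjugate to its leading term.
Applying this to one root after another moves $H'$ into $H$ inside a completion
of $E$. Comparing weight spaces shows that the resulting map is an automorphism
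of $E$ itself.

Several ideas come from earlier work. The plan of letting $H'$ act on an
auxiliary module and then using quadratic equations is that of \cite{PK}, where
the equations are Kostant's. The relation $Y(e^\al,z)^2=0$ is basic in the work
of Feigin and Stoyanovsky \cite{FS}. Our successive approximation is modelled on
the gauge fixing of Drinfeld and Sokolov \cite{DS}. Derivations of positive
definite lattice vertex algebras are studied in \cite{Qi}. What we need
(Proposition \ref{rigid}) concerns the subalgebra generated by one vector
$e^\al$, and is proved by an argument in the style of the Cousin complex.

\medskip
{\bf Notation}: The base field is $\C$. We refer to \cite{LL} for vertex
algebras. The translation operator is $D$, and
$Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. The class of $a$ modulo the image of $D$ is
$\pi(a)$. The classes form a Lie algebra with
$[\pi a,\pi b]=\pi(a_{(0)}b)$, and $\pi(a)$ acts on the vertex algebra by the
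derivation $a_{(0)}$.

\section{Some general results}

In this section $A$ is an arbitrary vertex algebra. We call $x\in A$
\emph{square-zero} if $x_{(n)}x=0$ for all $n\ge -1$. The modes of $x$ then
commute, and $Y(x,z)^2=0$.

\begin{lemma}\label{nilp}
If $x$ is square-zero, then $x_{(0)}$ is locally nilpotent.
\end{lemma}

\begin{proof}
Suppose $x_{(n)}v=0$ for $n\ge N$. Then
$(z_1\cdots z_r)^N\,Y(x,z_1)\cdots Y(x,z_r)v$ is a symmetric power series
vanishing on the diagonals. So it is divisible by $\prod_{i<j}(z_i-z_j)^2$, of
degree $r(r-1)$. The vector $x_{(0)}^rv$ is the coefficient of a monomial of
degree $r(N-1)$. Hence it vanishes for $r>N$.
\end{proof}

\subsection{Basic triples}\label{basic}
We use the following theorem of Dong, Li and Mason \cite[Thm.~3.16]{DLM}. If
$\Gamma$ is a nondegenerate even lattice, then every weak $V_\Gamma$-module is a
direct sum of simple ones, and the simple ones are the $V_{\Gamma+\mu}$ with
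$\mu\in\Gamma^*/\Gamma$. In particular, $V_\Gamma$ has exactly $|\det\Gamma|$
simple modules.

Let $\Gamma=\Z\al$ with $(\al|\al)=2$. A \emph{basic triple} $(e,h,f)$ in $A$ is
the image of $(e^\al,\al(-1),e^{-\al})$ under an embedding $V_{\Z\al}\to A$. In
this situation
\begin{equation}\label{decomp}
A\simeq (C^0\ot V_{\Z\al})\oplus (C^1\ot V_{\Z\al+\al/2})
\end{equation}
for some multiplicity spaces $C^0,C^1$. The operator $D$ is the sum of $L_{-1}$
on the second factors and of an endomorphism of the $C^i$, again denoted by $D$.
The zero modes of $e,h,f$ make $A$ a sum of finite-dimensional
$\lsl_2$-modules.

The next result says that every first order deformation of $e$ as a square-zero
element is inner.

\begin{proposition}\label{rigid}
Let $(e,h,f)$ be a basic triple in $A$. If $w\in A$ satisfies
$e_{(n)}w+w_{(n)}e=0$ for all $n\ge -1$, then $w=y_{(0)}e$ for some $y\in A$.
\end{proposition}

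\begin{proof}
(I) \emph{Coordinates.} As a commutative algebra,
$V_{\Z\al}\oplus V_{\Z\al+\al/2}$ is
$\mathcal A=\C[r_0^{\pm1},r_1,r_2,\dots]$, where $r_n=D^ne^{\al/2}/n!$. The
operator $D$ is the derivation $r_n\mapsto(n+1)r_{n+1}$. Put $C=C^0\oplus C^1$
and $r(z)=\sum r_nz^n$. By \eqref{decomp}, $A$ is a direct summand of
$C\ot\mathcal A$. The standard formula for $Y(e,z)$ reads
\[
Y(e,z)=r(z)^2\,\sigma_z,\qquad \sigma_z(r_n)=zr_n-r_{n-1}\quad(r_{-1}=0),
\]
where $\sigma_z$ is multiplicative and is the identity on $C$.

For $y=c\ot p(r_0,r_1,\dots)$ and a power series $\rho(s)$, put
\[
y[\rho]=e^{sD}c\ot p\big(\rho(s),\rho'(s),\rho''(s)/2,\dots\big),\qquad
\res(y)=\Res_{s=0}\,y[-s\,r(s)].
\]
Skew-symmetry gives $Y(y,s)e=r_0^2\,e^{sD}\sigma_{-s}y=r_0^2\,y[-s\,r(s)]$.
Thus $y_{(0)}e=r_0^2\res(y)$. Write $w=r_0^2W$. Then
\[
Y(e,z)w+Y(w,z)e=z^2r_0^2\,r(z)^2\,\Phi(W),\qquad
\Phi(W)=\sigma_zW+e^{zD}\sigma_{-z}W .
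\]
So the hypothesis says that $\Phi(W)$ has at most a simple pole. It suffices to
find $y\in C\ot\mathcal A$ with $\res(y)=W$, since we can then project $y$ to
$A$.

Let $B=C\ot\C[r_0^{\pm1},r_1^{\pm1},r_2^{\pm1},r_3,\dots]$. For $i=0,1,2$ let
$B_i$ be the span of the monomials with no negative power of $r_i$. These
subspaces are $D$-stable, and $C\ot\mathcal A=B_1\cap B_2$. The same formulas
define $\res\colon B\to B_2$, and they define $\Phi$ on $B_2$. Clearly $\res$
vanishes on $B_0+DB$. The substitution $\theta\colon r_n\mapsto-r_{n-1}$ maps
the elements of $B$ not involving $r_0$ bijectively onto $B_2$. For such an
element $g$ we have
\begin{equation}\label{simplepole}
\res(r_1g/r_0)=\theta(g).
\end{equation}

(II) \emph{$W$ lies in $\res(B_1)$.} If $y\in B_1$, then $\Phi(\res y)$ has no
pole. Indeed, its two summands are the residues at $s=0$ and at $s=z$ of
$y[s(s-z)r(s)]$. This expression is a power series in $s,z$ divided by a power
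of $s(s-z)$, so the sum of the two residues is a power series in $z$.

Now let $W'\in B_2$ be any element for which $\Phi(W')$ has at most a simple
pole. Suppose that $W'$ has a pole of order $p\ge1$ in $r_0$, with leading
coefficient $W_0$. Then
\[
\Phi(W')=(1+(-1)^p)\,z^{-p}r_0^{-p}\,\theta(W_0)+O(z^{1-p}).
\]
Hence $p$ is odd, say $p=2n-1$. If $g\in B$ involves neither $r_0$ nor $r_1$,
then
\[
\res(r_0^{-n}g)=(-1)^n\binom{-n}{n-1}\,r_0^{1-2n}\,r_1^{n-1}\,\theta(g)
+(\text{lower poles in }r_0).
\]
We can thus lower $p$ by subtracting an element of $\res(B_1)$. By induction we
reach an element with no pole in $r_0$. It lies in $\res(B_1)$ by
\eqref{simplepole}.

(III) \emph{Removing the pole in $r_2$.} We have
$D(r_0^{-n}g)=-n\,r_0^{-n-1}r_1g+r_0^{-n}Dg$. So every element of $B$ is
congruent modulo $B_0+DB$ to some $r_1g/r_0$ with $g$ not involving $r_0$. By
\eqref{simplepole}, the kernel of $\res$ is exactly $B_0+DB$.

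By (II) we have $W=\res(y)$ with $y\in B_1$. Also $W=\res(y')$, where
$y'=r_1\theta^{-1}(W)/r_0$ lies in $B_2$. Hence $y'-y\in B_0+D\xi$ for some
$\xi\in B$. Now $D$ is injective on $B/(B_0+B_1+B_2)$: it raises the order of
the pole in $r_2$ by one, and multiplies the leading coefficient by a nonzero
multiple of $r_3$. Therefore $\xi=\xi_0+\xi_1+\xi_2$ with $\xi_i\in B_i$, and
\[
y'-D\xi_2\in B_2\cap(B_0+B_1)=(B_0\cap B_2)+(B_1\cap B_2).
\]
Applying $\res$ gives $W\in\res(B_1\cap B_2)$.
\end{proof}

\section{Review: lattice vertex algebras and their Lie algebras}

\subsection{The vertex algebra}\label{def:V}
Let $Q$ be a free abelian group of finite rank with a nonzero even symmetric
bilinear form. Let $\La$ be its radical, $\bar Q=Q/\La$, and $\ell$ the rank of
$\bar Q$. Put $F=\C\ot Q$ and $\bar F=\C\ot\bar Q$. Let $H\supset F$ be a
nondegenerate quadratic space of the least possible dimension. The form
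identifies $H/F$ with $\operatorname{Hom}(\La,\C)$.

The lattice vertex algebra is $V=\bigoplus_{\ga\in Q}V_\ga$, where $V_\ga$
consists of the products of $e^\ga$ with polynomials in the $a(-n)$, $a\in F$,
$n\ge1$. We take the sign cocycle to be pulled back from $\bar Q$. The vectors
$e^\ga$ and $a(-n)$ have \emph{conformal weights} $(\ga|\ga)/2$ and $n$, and
$V^d$ is the part of conformal weight $d$. Each $V^d_\ga$ is finite-dimensional.
If $(\ga|\ga)=2$, then $V^1_\ga=\C e^\ga$ and $V^0_\ga=0$.

For $\de\in\La$ we write $t^\de=e^\de$. Let $P$ be the span of the $\de(-n)$.
The $t^\de$ and the elements of $P$ are central in $V$. Let $I$ be the ideal
generated by $P$, and put $V[j]=V/I^j$ and $\bar V=V[1]$. A splitting
$Q=\bar Q\oplus\La$ gives
\begin{equation}\label{gr}
\bar V=V_{\bar Q}\ot\C[\La],\qquad I^j/I^{j+1}=\bar V\ot S^j(P),
\end{equation}
and $D$ vanishes on $\C[\La]\subset\bar V$.

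\begin{lemma}\label{homog}
If $0\ne x\in\bar V^1_\ga$ is square-zero, then $(\ga|\ga)=2$ and
$x\in\C e^\ga$.
\end{lemma}

\begin{proof}
Write $x=pe^\ga$, where $p$ is a polynomial of conformal weight
$1-(\ga|\ga)/2\ge0$. Let $p_{\rm top}$ be its component of highest polynomial
degree. By Wick's formula,
\[
Y(x,z)x=\pm z^{(\ga|\ga)}\exp\Big(\sum_{n>0}\ga(-n)z^n/n\Big)\,G(z)\,e^{2\ga},
\]
where the component of $G(z)$ of highest polynomial degree is
$(e^{zD}p_{\rm top})\,p_{\rm top}$. This component has a nonzero constant term.
So $Y(x,z)x$ has order at most $(\ga|\ga)$ in $z$. Since $x$ is square-zero,
$(\ga|\ga)>0$.
\end{proof}

\subsection{Lie algebras of lattice type}\label{def:E}
Put $\g=V^1/DV^0$, so that $\g_0=F$. Let $L=H+\g$, where $h\in H$ acts on
$V_\ga$ and $\g_\ga$ by the scalar $(h|\ga)$. Then $L$ acts on $V$ by
derivations, and it kills $P$. Let $\chi\colon L\to L/\g=H/F$ be the projection.
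For $k\in L$ we have $k\cdot t^\de=(\de|\chi(k))\,t^\de$.

The Virasoro operator $L_1$ acts on $V_\ga$ as the derivation
$a(-n)\mapsto n\,a(1-n)$, where $a(0)=(a|\ga)$. If $v\in V^1$ is killed by
$L_1$, then $v_{(0)}$ commutes with $L_1$. Hence the classes of such vectors
form a subalgebra $\mathfrak q$ of $\g$.

A \emph{Lie algebra of lattice type} on $Q$ is a subalgebra $E$ with
$H\subset E\subset H+\mathfrak q$ whose set of \emph{real roots}
\[
R=\{\al\in Q:(\al|\al)=2,\ \pi(e^\al)\in E\}
\]
satisfies $R=-R$ and generates $Q$. Then $H$ is a Cartan subalgebra and
$E=\bigoplus_{\ga\in Q}E_\ga$. We call $E$ \emph{extended} if $\La\ne0$ and
$R+\Xi=R$ for some subgroup $\Xi$ of finite index in $\La$.

We put $E_c=E\cap\g$. Let $M\subset V^1$ be the $E$-submodule generated by the
$e^\al$, $\al\in R$. Then $\pi(M)$ is an ideal of $E$. If $E$ is extended, then
$t^\de M=M$ for $\de\in\Xi$.

Let $I^j\g$ be the image of $I^j\cap V^1$ in $\g$. It is an ideal of $L$. We
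write $\g[j]$, $L[j]$, $E[j]$ for the images of $\g$, $L$, $E$ modulo this
ideal, and we use a bar when $j=1$. For fixed $\ga$ we have
$E[j]_\ga=E_\ga$ when $j$ is large.

\begin{examples}\label{ex}
(a) Let $R'\subset Q$ be a set of vectors of norm $2$ which generates $Q$ and is
stable under its own reflections. The \emph{Saito--Yoshii algebra} of $R'$ is
the subalgebra of $L$ generated by $H$ and the $\pi(e^\al)$, $\al\in R'$
\cite[\S3]{SY}. It is of lattice type, since it is stable under a lift of $-1$
to $V$. Suppose that $\La\neq0$ and $R'+\Xi=R'$, with $\Xi$ of finite index in
$\La$. Then the algebra is extended. Indeed, $E_c$ is the image of the submodule
generated by the $e^\al$, $\al\in R'$, and this submodule is stable under the
$t^\de$, $\de\in\Xi$.

(b) Suppose that $Q$ is generated by its vectors of norm $2$. The algebra of
\emph{physical states} \cite{Bo}, spanned by $H$ and the classes of the vectors
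of $V^1$ killed by all $L_n$ with $n>0$, is of lattice type. It is extended
whenever $\La\ne0$.
\end{examples}

\subsection{The invariant form}\label{form}
The vertex algebra $V_{\bar Q}$ has a symmetric invariant bilinear form
\cite{Bo,Sch}. For this form $L_1$ is adjoint to $D$ up to sign, and $v_{(0)}$
is skew whenever $v$ has conformal weight $1$ and $L_1v=0$. Tensor it with the
form on $\C[\La]$ given by the constant term of a product. We obtain an
$E$-invariant symmetric form on $\bar E_c$. It pairs the degrees $\ga$ and
$-\ga$, and we normalize it to restrict to the given form on $\bar F$. We have
$(\pi e^\al|\pi e^{-\al})\ne0$ for $\al\in R$.

\section{The action of a Cartan subalgebra on the vertex algebra}

A Cartan subalgebra $H'$ of $E$ acts on $V$, but by definition it is
diagonalizable only on classes modulo $DV$. The translations allow us to recover
enough of the lost information.

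\begin{proposition}\label{diag}
If $E$ is extended, then every Cartan subalgebra $H'$ of $E$ acts diagonalizably
on $\bar V$.
\end{proposition}

\begin{proof}
Fix $0\ne\de\in\Xi$ and put $t=t^\de$. Consider the map
\[
\varphi\colon M\to E\oplus E,\qquad v\mapsto(\pi(v),\pi(tv)).
\]
It is $H'$-equivariant once the second copy of $E$ is twisted by a character.
Hence $H'$ is diagonalizable on $M/\ker\varphi$. We claim that
$\ker\varphi\subset I$.

The kernel is $Q$-graded. So let $v\in M_\ga$ satisfy $v=D\xi$ and $tv=D\xi'$,
with $\xi\in V^0_\ga$ and $\xi'\in V^0_{\ga+\de}$. If $\ga\in\La$, then
$\xi\in\C t^\ga$ and $v\in I$. Suppose $\ga\notin\La$. Then $D$ is injective on
$\bar V_{\ga+\de}$, since it multiplies the component of highest polynomial
degree by $\ga(-1)$. The vector $\eta=t\xi-\xi'$ satisfies
\[
D\eta=\de(-1)\,t\,\xi\in I,
\]
so $\eta\in I$. Now compute in $I/I^2=\bar V\ot P$. If $\eta\notin I^2$, then
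$D\eta$ involves an element of $P$ of conformal weight at least $2$, whereas
$\de(-1)t\xi$ does not. Hence $\eta\in I^2$. It follows that $\xi\in I$ and
$v\in I$, as claimed.

Thus $H'$ is diagonalizable on the image $\bar M$ of $M$ in $\bar V$. The
$e^\al$, $\al\in R$, generate $\bar V$ as a vertex algebra, and $H'$ acts by
derivations. The proposition follows.
\end{proof}

\subsection{Standing assumption}\label{standing}
Until the end of the proof of Theorem \ref{main}, $H'$ is a Cartan subalgebra of
$E$, and one of the following holds:
\begin{enumerate}[\rm(i)]
\item $E$ is extended;
\item $\La=0$ and $H'$ acts diagonalizably on $V$.
\end{enumerate}
In both cases $H'$ is diagonalizable on $\bar V$, and hence on $\bar L$. By
\eqref{gr} it acts locally finitely on all $V[j]$ and $L[j]$. Since $\bar V$ is
a finitely generated vertex algebra, the weights of $H'$ generate a free abelian
group $Q'$ of finite rank. The zero weight space of $H'$ in $\bar E$ is the
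image $\bar H'$ of $H'$.

\section{Conjugacy after completion}

\subsection{Three gradings}\label{settings}
We will use the results of this section in three settings. Each consists of a
grading group $\Gamma$ and of the subalgebra $T$ which defines the grading.
\begin{itemize}
\item[(G1)] $\Gamma=Q$, $T=H$, and we work with $V[j]$, $L[j]$, $E[j]$ for all
$j$ at once.
\item[(G2)] $\Gamma=Q$, $T=\bar H$, and we work with $\bar V$, $\bar L$,
$\bar E$ only.
\item[(G3)] $\Gamma=Q'$, $T=\bar H'$, and we work with $\bar V$, $\bar L$,
$\bar E$ only.
\end{itemize}
We use the notation of (G1). In (G2) and (G3) every object is to be replaced by
its reduction, so that $I=0$.

A \emph{real triple} is a basic triple $(e,h,f)$ of $\Gamma$-homogeneous
elements of $V^1$ such that $\pi e,\pi f\in E_c$ and $\pi h\in T$. We assume in
this section:
\begin{itemize}
\item[(R)] Every nonzero homogeneous square-zero $x\in\bar V^1$ with
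$\pi(x)\in\bar E_c$ is the reduction of the first member of a real triple.
\end{itemize}
By Lemma \ref{homog}, (R) holds in (G1) and (G2). There the real triples that
occur have $e\in\C e^\al$ and $\pi h=\al$, with $\al\in R$. We will prove (R)
for (G3) in Lemma \ref{R3}.

\subsection{Completions}
Fix an injective homomorphism $\la\colon\Gamma\to\mathbb R$. For a
$\Gamma$-graded space $N$, let $\wh N$ be the space of series $\sum n_\ga$ which
have, for each $c$, only finitely many nonzero terms with $\la(\ga)\le c$. The
\emph{leading term} of a series is its nonzero term with least $\la(\ga)$. We
complete $V[j]$ separately in each conformal weight. In (G1), the symbols
$\wh V$, $\wh\g$, $\wh E$ denote the inverse limits over $j$ of these
completions. All products, the operator $D$ and the map $\pi$ extend to the
completions.

Let $\wh\g^+$ consist of those $y\in\wh\g$ whose reduction modulo $I$ has only
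terms with $\la(\ga)>0$. For such $y$ the series $\exp(y)$ converges on the
completions of $V[j]$ and $L[j]$, and it defines an automorphism. Let $U_\g$ be
the group generated by these automorphisms and their convergent products. Let
$U_E$ be the analogous group for $y\in\wh E_c\cap\wh\g^+$. It preserves $\wh E$.

\begin{proposition}\label{gauge}
Let $X\in\wh V^1$ be square-zero and nonzero modulo $I$, with
$\pi(X)\in\wh E_c$. Then there are a real triple $(e,h,f)$ and elements
$u\in U_E$, $b\in U_\g$ such that
\[
uX=be,\qquad b\,\pi(e)=\pi(e).
\]
In particular $u\,\pi(X)=\pi(e)$. The reduction of $e$ is the leading term of
the reduction of $X$. We can choose $u$ to fix every element of $T$ for which
$X$ is an eigenvector.
\end{proposition}

\begin{proof}
The leading term of $X$ modulo $I$ is square-zero, so (R) provides the triple.
Let $\ga_0$ be the degree of $e$. We start with $u=b=1$ and improve the
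congruence $uX\equiv be$ step by step, always keeping $b\,\pi e=\pi e$. We use
the following consequence of complete reducibility. If $N'\subset N$ are sums of
finite-dimensional $\lsl_2$-modules and $z\in N$ satisfies $ez\in N'$, then
$z=y'+y''$ with $y'\in N'$ and $ey''=0$. Moreover, vectors killed by $e$ in a
quotient of $N$ lift to vectors killed by $e$.

(I) \emph{Modulo $I$.} Suppose $uX-be\ne0$ modulo $I$, and let $w$ be its
leading term, of degree $\ga$. Both $uX$ and $be$ are square-zero with leading
term $e$. Hence $e_{(n)}w+w_{(n)}e=0$ for $n\ge-1$. By Proposition \ref{rigid},
$w=y_{(0)}e$, and we may take $y\in\bar V^1$ of degree $\ga-\ga_0$.

The class $[\pi y,\pi e]=\pi w$ is a component of $u\,\pi X-\pi e$, so it lies
in $\bar E_c$. Therefore $\pi y$ is the reduction of $y'+y''$, where $y'\in E_c$
and $y''\in\g$ have degree $\ga-\ga_0$ and $[y'',\pi e]=0$. Replace $u$ by
$\exp(-y')u$ and $b$ by $\exp(y'')b$. This removes the term $w$ and creates only
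higher terms.

All degrees $\ga-\ga_0$ that occur lie in the monoid generated by the
differences $\ga'-\ga_0$, with $\ga'$ a degree of $X$ modulo $I$. On this monoid
$\la$ takes only finitely many values below any bound. So the process converges,
and in the limit $uX\equiv be$ modulo $I$.

(II) \emph{From $I^j$ to $I^{j+1}$.} Suppose $uX\equiv be$ modulo $I^j$, where
$j\ge1$. Write $b^{-1}uX=e+w$. Modulo $I^{j+1}$, each homogeneous component of
$w$ satisfies the hypothesis of Proposition \ref{rigid} in the vertex algebra
$\bigoplus_i I^i/I^{i+1}$. So $w\equiv y_{(0)}e$ for a series $y$ with terms in
$I^j\cap V^1$. Put $z=b\,\pi(y)$. Then, modulo $I^{j+1}$,
\[
uX\equiv\exp(z)\,be,\qquad [z,\pi e]\equiv u\,\pi X-\pi e\in\wh E_c .
\]
Working term by term we get $z\equiv y'+y''$, where $y'$ has terms in
$E_c\cap I^j\g$, $y''$ has terms in $I^j\g$, and $[y'',\pi e]=0$. Replace $u$ by
$\exp(-y')u$ and $b$ by $\exp(y'')b$. Then $uX\equiv be$ modulo $I^{j+1}$. These
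factors act trivially modulo $I^j$, so the process converges.

Finally, all $y'$ and $y''$ can be taken with degrees in the group generated by
the differences of the degrees of $X$. This gives the last assertion.
\end{proof}

\subsection{Coroot data}\label{data}
Let $T'$ be either $H$ or $H'$, reduced modulo $I$ in the settings (G2) and
(G3). A \emph{coroot datum} for $T'$ is a pair $(x,k)$ with the following
properties.
\begin{enumerate}[(i)]
\item $x\in\varprojlim V[j]^1$ is square-zero and nonzero modulo $I$, and it is
a generalized weight vector for $T'$ in each $V[j]$.
\item $\pi x\in E_c$, $k\in T'\cap[\pi x,E_c]$ and $[k,\pi x]=2\pi x$.
\end{enumerate}

\begin{proposition}\label{straight}
Let $(x_i,k_i)$, $1\le i\le m$, be coroot data for $T'$. Then there are real
triples $(e_i,h_i,f_i)$ and injective linear maps
\[
\iota\colon N\to\wh N,\qquad N=V[j],\ L[j],\ E[j],\ L[j]/E[j],
\]
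such that $\iota(k_i)=\pi(h_i)$ for all $i$. These maps preserve the products,
the actions and the conformal weight. They commute with $\pi$ and with the
natural inclusions and projections. They fix the $t^\de$ and $P$, and
$\chi\circ\iota=\chi$.
\end{proposition}

\begin{proof}
For $m=0$ take the inclusions. Suppose that $\iota$ has been constructed for the
first $m-1$ data. The series $X=\iota(x_m)$ is an eigenvector of
$\pi h_1,\dots,\pi h_{m-1}$. Let $(e,h,f)$ and $u$ be as in Proposition
\ref{gauge}, so that $u$ fixes these elements. Then $u\iota(\pi x_m)=\pi e$. By
\ref{data}(ii),
\[
u\iota(k_m)=\pi h+n,\qquad
n\in\ker(\ad\pi e)\cap\operatorname{im}(\ad\pi e).
\]
By $\lsl_2$-theory, every term of $n$ has positive $h$-weight.

Let $0\ne v\in N$ be a generalized eigenvector of $k_m$, with eigenvalue $\mu$.
By Lemma \ref{nilp}, $v$ is killed by a power of $\pi x_m$. So $u\iota(v)$ is
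killed by a power of $\pi e$, and the $h$-weights of its terms are integers
bounded below. The series $u\iota(v)$ is also killed by a power of
$\pi h+n-\mu$. Hence its least $h$-weight is $\mu$. Define $\iota'(v)$ to be the
component of $u\iota(v)$ of $h$-weight $\mu$, and extend linearly.

We have just seen that $\iota'(v)\ne0$, so $\iota'$ is injective. Components of
least weight multiply, so $\iota'$ preserves products and actions. It commutes
with the natural maps, because $u$ and the projections onto $h$-weight spaces
do. Finally, $\iota'(k_m)=\pi h$ and $\iota'(k_i)=\pi h_i$ for $i<m$. The last
sentence of the proposition holds because $\g$ kills the $t^\de$, $P$ and
$L/\g$.
\end{proof}

\section{The real roots of a second Cartan subalgebra}

We now show that $H'$ has enough coroot data. For this we compare the two
gradings in both directions.

\begin{lemma}\label{R3}
Condition {\rm(R)} holds in the setting {\rm(G3)}. The real triples can be
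chosen with $\pi h\in\pi(\bar M)$.
\end{lemma}

\begin{proof}
Let $x\in\bar V^1$ be a nonzero square-zero vector of $H'$-weight $a$, with
$\xi=\pi x\in\bar E_c$. Apply Proposition \ref{gauge} to $x$ in the setting
(G2). We get $(e,h,f)$, $u$ and $b$, with $e\in\C e^\al$ the leading term of
$x$. Thus $(\xi|\pi e^{-\al})\ne0$. Let $\eta\in\pi(\bar M)$ be the component of
$\pi e^{-\al}$ of $H'$-weight $-a$. Then $(\xi|\eta)\ne0$, and $k=[\xi,\eta]$
lies in $\bar H'\cap\pi(\bar M)$.

Since $u\xi=\pi e$, we have $\xi=-\frac12(\ad\xi)^2(u^{-1}\pi f)$. The form of
\ref{form} pairs series with finite sums, and so
\[
0\ne(\xi|\eta)=-\tfrac12\big(u^{-1}\pi f\,\big|\,(\ad\xi)^2\eta\big)
=\tfrac12\,a(k)\,(u^{-1}\pi f|\xi).
\]
Hence $a(k)\ne0$. After rescaling $\eta$, the elements $\xi,k,\eta$ form an
$\lsl_2$-triple.

Now carry out the inductive step of Proposition \ref{straight} for $(x,k)$, on
$\bar V$ and $\bar\g$, with $b^{-1}u$ in place of $u$. We obtain compatible
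injective homomorphisms $\iota$ into the completions, with $\iota(x)=e$ and
$\iota(k)=\pi h$. The series $\iota(\eta)$ has $h$-weight $-2$ and satisfies
$[\pi e,\iota\eta]=\pi h$. Therefore $\iota(\eta)=\pi f$.

Put $y=-\frac12\,\eta\cdot(\eta\cdot x)\in\bar V^1$. It has $H'$-weight $-a$,
and we have $\pi y=\eta$ and $\iota(y)=f$. Since $\iota$ is injective,
$(x,x_{(0)}y,y)$ is a basic triple. It is a real triple for (G3).
\end{proof}

\begin{proposition}\label{enough}
In the setting {\rm(G1)} there are coroot data $(x_i,k_i)$, $1\le i\le\ell$, for
$H'$ such that the $k_i$ are linearly independent modulo $I\g$.
\end{proposition}

\begin{proof}
Choose $\be_1,\dots,\be_\ell\in R$ whose images form a basis of $\bar F$. The
pairs $(e^{\be_i},\be_i)$ are coroot data for $\bar H$. Apply Proposition
\ref{straight} to them in the setting (G3). We get real triples
$(\bar x_i,\bar h_i,\bar y_i)$ for (G3). The elements
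$\bar k_i=\pi\bar h_i\in\bar H'$ are the images of the $\be_i$ under an
injective map, so they are linearly independent. Let $a_i$ be the $H'$-weight of
$\bar x_i$.

Next apply Proposition \ref{straight} in the setting (G2) to the coroot data
$(\bar x_i,\bar k_i)$. The $\iota(\bar k_i)$ form a basis of $\bar F$. Hence
$\iota$ maps each $H'$-weight space of $\bar V$ to series whose degrees lie in
one coset of $\La$. For the weight $a_i$ this coset consists of vectors of norm
$2$, by Lemma \ref{homog} applied to the leading term of $\iota(\bar x_i)$. So
for the weight $2a_i$ it consists of vectors of norm $8$. Consequently the
vectors of $H'$-weight $2a_i$ in $\bar V$ have conformal weight at least $4$. By
\eqref{gr}, the same holds for the generalized weight vectors of weight $2a_i$
in every $V[j]$.

Lift $\pi\bar x_i$ and $\pi\bar y_i$ to elements $\xi_i,\eta_i\in E_c$ of
$H'$-weights $a_i$ and $-a_i$. Then $k_i=[\xi_i,\eta_i]\in H'$ lifts $\bar k_i$,
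and $[k_i,\xi_i]=2\xi_i$. Choose a representative of $\xi_i$ in $V^1$. Its
components of generalized weight $a_i$ in the $V[j]$ define an element $x_i$ of
$\varprojlim V[j]^1$ with $\pi x_i=\xi_i$. For $n\ge-1$ the product
$(x_i)_{(n)}x_i$ has generalized weight $2a_i$ and conformal weight at most $2$.
So it is zero.
\end{proof}

\begin{lemma}\label{sep}
For every $0\ne\de\in\La$ there is $k\in H'$ with $(\de|\chi(k))\ne0$.
\end{lemma}

\begin{proof}
Here $E$ is extended, and we may assume $\de\in\Xi$. Multiplication by $t^\de$
commutes with $D$ on $\bar V$. So it acts bijectively on $\bar\g$, shifting
$Q$-degrees by $\de$, and it preserves $\pi(\bar M)\subset\bar E$. If the lemma
fails for $\de$, this operator commutes with $H'$. By Lemma \ref{R3} and the
preceding proof, $\bar H'\cap\pi(\bar M)$ contains a nonzero element $\bar k$.
The elements $t^{n\de}\bar k$, $n\in\Z$, are then linearly independent and lie
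in $\bar H'$. This is impossible.
\end{proof}

\section{The conjugacy theorem}

\begin{theorem}\label{main}
Let $E$ be a Lie algebra of lattice type and $H'$ a Cartan subalgebra of $E$.
Assume that $E$ is extended, or that $\La=0$ and $H'$ acts diagonalizably on
$V$. Then there is an automorphism of $E$ mapping $H'$ onto $H$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{straight} in the setting (G1) to the data of Proposition
\ref{enough}. We get maps $\iota$ with $\iota(k_i)=\al_i\in R$. Since $\iota$ is
injective on $\bar E$, the images of the $\al_i$ form a basis of $\bar F$. We
keep the notation $\xi_i,\eta_i,a_i$ of the proof of Proposition \ref{enough}.

(I) \emph{The form of $\iota(\xi_i)$.} As in that proof, the degrees of
$\iota(\xi_i)$ lie in a coset $\ga_i+\La$ with $(\ga_i|\ga_i)=2$. Those of
$\iota(\eta_i)$ lie in $-\ga_i+\La$. Modulo $I\g$, the bracket of these two
series is $\ga_i$ times a series in the $t^\de$, and it equals $\al_i$. As
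$(\ga_i|\al_i)=2$, we get $\ga_i\equiv\al_i$ modulo $\La$. Therefore
\[
\iota(\xi_i)=\pi(\phi_i\,e^{\al_i}),
\]
where $\phi_i$ is a nonzero element of the field $\wh{\C[\La]}$.

(II) \emph{Moving $\iota(H')$ into $H$.} Let $k\in H'$. Since $\iota(k)$
commutes with all $\al_i$, it has the form
\[
\iota(k)=k^0+\sum_{0\ne\de\in\La}k^\de,\qquad k^0\in H,\quad
k^\de=\pi\big(t^\de c_\de(-1)\big)\in E_\de,\quad c_\de\in F.
\]
Let $\partial$ be the derivation $t^\de\mapsto(\de|k^0)t^\de$. The relation
$[\iota k,\iota\xi_i]=a_i(k)\,\iota\xi_i$ reads
\[
\sum_{\de\ne0}(\al_i|c_\de)\,t^\de=a_i(k)-(\al_i|k^0)-\partial\phi_i/\phi_i .
\]
The right hand side has no term with $\la(\de)<0$. For such $\de$ we conclude
that $c_\de\in\C\ot\La$, that is, $k^\de\in I\g$.

Put $Z=I\g\cap\bigoplus_{\de\in\La}\g_\de$. This subspace is central in $\g$,
and $[\g_\de,\g_{\de'}]\subset Z$ for $\de,\de'\in\La$. Since $\iota(H')$ is
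abelian, for $k,k'\in H'$ we have
\begin{equation}\label{comm}
(\de|k^0)\,k'^{\,\de}\equiv(\de|k'^{\,0})\,k^\de\pmod Z .
\end{equation}
Fix a basis of $H'$. By Lemma \ref{sep} and the equality $\chi\iota=\chi$, for
each $\de\ne0$ some basis element $k'$ has $(\de|k'^{\,0})\ne0$. Put
$y^\de=k'^{\,\de}/(\de|k'^{\,0})$ and $y=\sum y^\de$. Then
$y\in\wh E_c\cap\wh\g^+$, and \eqref{comm} shows that $\exp(y)$ maps $\iota(H')$
into $H+\wh Z$.

Replace $\iota$ by $\exp(y)\iota$. Now all $k^\de$ lie in $Z$, and \eqref{comm}
is an equality. Repeating the construction once, we achieve $\iota(H')\subset H$.
These two replacements do not affect the properties listed in Proposition
\ref{straight}, nor the conclusion of (I).

(III) \emph{The completion is no longer needed.} Suppose that $\ga\in Q$
vanishes on $\iota(H')$. Then $\ga$ is orthogonal to the $\al_i$, so
$\ga\in\La$. By Lemma \ref{sep}, $\ga=0$. Hence $\iota$ maps each generalized
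weight space of $H'$ into a single $Q$-homogeneous component. It follows that
$\iota$ is an injective endomorphism of each of $V[j]$, $L[j]$, $E[j]$ and
$L[j]/E[j]$, with $Q$-graded image. Passing to the limit in each degree, we see
that the same is true for $E$.

(IV) \emph{$\iota$ is surjective on $\bar V$.} The subalgebra $\iota(\bar V)$
contains the $t^\de$. By (I) and (III) it contains the $e^{\pm\al_i}$, and
therefore all $a(-1)$, $a\in\bar F$. So it is the sum of the $\bar V_\ga$ with
$\ga$ in some submonoid $Q_1$ of $Q$. This submonoid contains the subgroup
$\La+\sum\Z\al_i$ of finite index, so it is itself a subgroup of finite index.

Setting all $t^\de$ equal to $1$, we obtain an isomorphism of vertex algebras
$V_{\bar Q}\simeq V_{Q_1/\La}$. Counting simple modules as in \ref{basic} gives
\[
|\det\bar Q|=|\det(Q_1/\La)|=[Q:Q_1]^2\,|\det\bar Q|.
\]
Hence $Q_1=Q$.

(V) \emph{$\iota$ is surjective on $E$.} Since $\iota$ fixes $P$, it follows
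from (IV) and \eqref{gr} that $\iota$ is surjective on every $V[j]$, and thus on
$\g[j]$. As $\chi\iota=\chi$, it is surjective on $L[j]$. It is also injective
on $L[j]/E[j]$. Therefore $\iota(E[j])=E[j]$ for all $j$. Since $\iota(E)$ is
graded and $E_\ga=E[j]_\ga$ for large $j$, we get $\iota(E)=E$.

Thus $\iota$ is an automorphism of $E$. The subalgebra $\iota(H')$ is
self-centralizing and is contained in the abelian algebra $H$. So
$\iota(H')=H$.
\end{proof}

\begin{corollary}\label{cor:roots}
Let $E_1$ and $E_2$ be Lie algebras of lattice type on $Q_1$ and $Q_2$, with
$E_1$ extended. If $E_1\simeq E_2$, then there is an isometry
$\psi\colon Q_1\to Q_2$ such that $\dim(E_1)_\ga=\dim(E_2)_{\psi(\ga)}$ for all
$\ga\in Q_1$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} there is an isomorphism matching the standard Cartan
subalgebras. It induces a group isomorphism $\psi$ preserving multiplicities. It
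remains to recover the form from a pair $(E,H)$. We claim that $R$ is the set of
roots $\ga$ admitting an $\lsl_2$-triple $(x,h,y)$, with $x\in E_\ga$ and
$y\in E_{-\ga}$, which acts locally finitely on $E$. This suffices, since $R$
generates $Q$ and $(\be|\ga)=\be(h)$ for $\ga\in R$.

Real roots have this property. Conversely, given such a triple, the invariance
of the form in \ref{form} shows that $h$ is a multiple of $\ga$ modulo
$\C\ot\La$. So $(\ga|\ga)\ne0$. All roots have even norm at most $2$, so we need
only exclude $(\ga|\ga)<0$.

Assume this inequality, and let $\be\in R$ satisfy $\be(h)>0$. All $\be-i\ga$
with $0\le i\le\be(h)$ are roots. Along this string the norm is strictly
concave, and it equals $2$ at both ends. Hence $\be(h)=1$. Such a $\be$ exists,
and then $\be'=\be-\ga\in R$ and $m=(\be|\be')\ge3$. But the real root
$m\be-\be'=-s_\be(\be')$ takes the value $m+1$ on $h$, a contradiction.
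\end{proof}

Let $f\colon(\C^3,0)\to(\C,0)$ have an isolated singularity. Let $Q_f$ be its
Milnor lattice with the sign of the form reversed, and let $R_f\subset Q_f$ be
the set of vanishing cycles. Denote by $E_f$ the Saito--Yoshii algebra of $R_f$.
The radical of $Q_f$ is nonzero exactly when the link of $f$ is not a rational
homology sphere.

\begin{corollary}\label{cor:sing}
Suppose that the link of $f$ is not a rational homology sphere. Then all Cartan
subalgebras of $E_f$ are conjugate. If $E_f\simeq E_g$ for a second isolated
singularity $g$, then the Milnor lattices of $f$ and $g$ are isometric.
\end{corollary}

\begin{proof}
By \ref{ex}(a) it suffices to check that $R_f+\La=R_f$. If $f$ is not a
hyperbolic singularity $T_{p,q,r}$, then a theorem of Ebeling (\cite{Eb1}, see
also \cite[\S7]{Eb2}) gives
\[
R_f=\{v\in Q_f:(v|v)=2,\ (v|Q_f)=\Z\},
\]
and the claim is clear. In the hyperbolic case $\La=\Z\de$, and Gabrielov's
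diagram \cite{Ga} contains two vanishing cycles with difference $\de$. The
monodromy group fixes $\de$ and is transitive on $R_f=-R_f$ \cite{Eb2}. Hence
$R_f\pm\de=R_f$.
\end{proof}

\begin{remarks}
(a) The proof gives more than an automorphism of $E$. The conjugating map is
induced by a compatible system of automorphisms of the vertex algebras $V/I^j$.
We do not claim that it is a finite product of exponentials of locally nilpotent
derivations.

(b) The translations are used only in Proposition \ref{diag} and Lemma
\ref{sep}. When $\La=0$, as for the fourteen exceptional unimodal singularities,
Theorem \ref{main} reduces conjugacy to one question: does every Cartan
subalgebra of $E$ act diagonalizably on $V$? We have not been able to answer it.
\end{remarks}

\end{document}
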